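\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fA}{\mathsf{A}}
\newcommand{\fQ}{\mathsf{Q}}
\newcommand{\vw}{\overline{w}_0}
\newcommand{\ve}{\varepsilon}
\newcommand{\res}{\operatorname{res}}

\begin{document}
\title[$\sA=\sU$ for all unpunctured surfaces]
{$\sA=\sU$ for all unpunctured surfaces, and a counterexample with punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cluster algebra $\sA_{\fg,\Sigma}$ of the moduli space of decorated twisted $G$-local systems equals its upper cluster algebra $\sU_{\fg,\Sigma}$ for every simple Lie algebra $\fg$ and every connected marked surface $\Sigma$ without punctures. The new case is that of a single marked point, where the equality was expected by Ishibashi, Oya and Shen. For punctured surfaces with at least two marked points on the boundary, we show that $\sU_{\fg,\Sigma}$ is the normalization of $\sA_{\fg,\Sigma}$. The two algebras coincide in all classical types, but in type $G_2$ they already differ for the once-punctured digon.
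\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A seed determines two algebras. The cluster algebra $\sA$ \cite{FZ02} is generated by the cluster variables. The upper cluster algebra $\sU$ \cite{BFZ} consists of the functions that are Laurent polynomials in every cluster. The first comes with distinguished generators, while the second is normal and is the one that usually arises as a coordinate ring. One always has $\sA\subset\sU$, and one would like to know when equality holds. In this paper the ground field is $\C$ and frozen variables are inverted.

Let $G$ be the simply-connected group of a complex simple Lie algebra $\fg$. Let $\Sigma$ be a connected triangulable marked surface with non-empty boundary, having a marked point on each boundary component. The cluster structure on the moduli space $\mathcal{A}_{G,\Sigma}$ of decorated twisted $G$-local systems \cite{FG06,GS19} defines algebras $\sA_{\fg,\Sigma}\subset\sU_{\fg,\Sigma}$. Ishibashi, Oya and Shen \cite{IOS} proved that they are equal if $\Sigma$ is unpunctured, $\Sigma$ has at least two marked points, and $\fg$ is not of type $E_8,F_4,G_2$. The condition on $\fg$ has since been removed by Oya \cite{Oya} and Desmet--Dey \cite{DD}. We remove the condition on the marked points, which confirms an expectation stated in \cite[Section 1]{IOS}.

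\begin{introthm}\label{thm1}
For every simple Lie algebra $\fg$ and every connected marked surface $\Sigma$ without punctures, we have $\sA_{\fg,\Sigma}=\sU_{\fg,\Sigma}$.
\end{introthm}

The argument of \cite{IOS} needs Wilson lines between two different boundary intervals, and with one marked point there are none. Our proof has three steps.
\begin{enumerate}
\item We cut $\Sigma$ along arcs that end at an intermediate flag of the boundary interval. This gives functions $f_w\in\sA$, $w\in W$, with no common zero on the moduli space and with $\sA[f_w^{-1}]=\sU[f_w^{-1}]$ (Section \ref{sec:local}).
\item We show that $\sU$ is integral over $\sA$ by a valuative criterion. At a point where $\sA$ is bounded, we iterate a partial rotation of the boundary. If the associated monodromy had an unbounded eigenvalue, then $\sA$ would be constant along the orbit of a torus, and step (1) rules this out (Section \ref{sec:integral}).
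\item Integrality implies that the $f_w$ generate the unit ideal of $\sA$ itself, and the theorem follows.
\end{enumerate}

The remaining hypothesis is the absence of punctures. For $\mathfrak{sl}_2$ it is unnecessary as long as there is a boundary. In higher rank the answer depends on $\fg$.

\begin{introthm}\label{thm2}
Suppose that $\Sigma$ has punctures and at least two marked points on its boundary.
\begin{enumerate}
\item For every $\fg$, the algebra $\sU_{\fg,\Sigma}$ is finitely generated and is the normalization of $\sA_{\fg,\Sigma}$.
\item If $\fg$ is of type $A_n,B_n,C_n$ or $D_n$, then $\sA_{\fg,\Sigma}=\sU_{\fg,\Sigma}$.
\end{enumerate}
\end{introthm}

\begin{introthm}\label{thm3}
Let $\fg$ be of type $G_2$. If $\Sigma$ has a puncture and each boundary component has an even number of marked points, then $\sA_{\fg,\Sigma}\neq\sU_{\fg,\Sigma}$.
\end{introthm}

Thus Theorem \ref{thm1} is false for punctured surfaces with boundary. Theorems \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec:punct} and \ref{sec:G2}. For punctured surfaces we do not decide the equality in types $F_4,E_6,E_7,E_8$, in type $G_2$ when some boundary component is odd, or in higher rank when the boundary has only one marked point.

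The closest earlier work, and the ideas that we borrow, are as follows.
\begin{itemize}
\item For $\mathfrak{sl}_2$, Muller \cite{Mul13,Mul14} proved $\sA=\sU$ when the boundary has at least two marked points. Step (3) is his method of covering by localizations. Canakci, Lee and Schiffler \cite{CLS} settled the case of one boundary marked point, using identities between snake graphs in the unpunctured case. For closed surfaces of positive genus the equality fails \cite{Lad,MW}.
\item For $\mathfrak{sl}_2$ and punctured surfaces, finite generation of $\sU$ is in \cite{Li}.
\item The Weyl group action at punctures is due to Goncharov and Shen \cite{GS18,GS19}. Fraser and Pylyavskyy \cite{FP} study it for $SL_k$. A comparison of $\sU$ with the function ring of the moduli space is announced, as work in preparation, in \cite{IO26}.
\item We combine the Weyl group action with a theorem of Broer \cite{Bro}, as Ginzburg and Riche \cite{GR} do for $T^*(G/U^+)$. Theorem \ref{thm3} was suggested by Leclerc's imaginary vectors \cite{Lec}, which the proof does not use.
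\end{itemize}

\section{Preliminaries}

\subsection{Notation from Lie theory}
We use the notation $B^\pm,U^\pm,H,W,r_s,\overline{w},\alpha_s,\varpi_s$ ($s\in S$) of \cite[Section 2]{IOS}, and put $N=l(w_0)$. Let $\lambda^*=-w_0\lambda$ and $\alpha_{s^*}=\alpha_s^*$, and let $W^*$ be the centralizer of $w_0$ in $W$. For an orbit $J\subset S$ of $*$, let $w_J$ be the longest element of the parabolic subgroup $W_J$. The descent set of an element of $W^*$ is $*$-stable. Hence $w_0$ is a product of elements $w_J$ in which the lengths add up.

Let $v_\lambda$ be a highest weight vector of the irreducible module $V(\lambda)$, and let $[\sum a_s\varpi_s]_+=\sum\max(a_s,0)\varpi_s$. A decorated flag $\fA=g[U^+]\in G/U^+$ determines the vectors $v_s(\fA)=gv_{\varpi_s}$. The coefficients of such a vector at the vectors $\overline{w}v_{\varpi_s}$ are its \emph{extremal coordinates}. A function has \emph{weight} $\lambda$ in $\fA$ if rescaling $\fA$ by $h\in H$ multiplies it by $h^\lambda$. Put $[U^-]=\vw[U^+]$. Let $\Delta_s(\fA,\fA')$ be the invariant pairing of $v_s(\fA)$ with $v_{s^*}(\fA')$, normalized by $\Delta_s([U^+],[U^-])=1$. A pair is \emph{generic} if no $\Delta_s$ vanishes on it. The simple root coordinates on $U^+$ are denoted by $\chi_s$.

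\subsection{Valuations}
Let $\fo\supset\C$ be a valuation ring with fraction field $\Bbbk$. Vectors with coordinates in $\fo$ are called \emph{integral}.

\begin{lem}\label{lem:int}
\begin{enumerate}
\item Let $\fA\in(G/U^+)(\Bbbk)$. If the extremal coordinates of $v_s(\fA)$ lie in $\fo$, then $v_s(\fA)$ is integral.
\item Let $g\in G(\Bbbk)$. If $gv_{\varpi_s}$ and $g\vw v_{\varpi_s}$ are integral for all $s$, then $g\in G(\fo)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $G/B^+$ is projective, any $g\in G(\Bbbk)$ can be written as $g_0tu$ with $g_0\in G(\fo)$, $t\in H(\Bbbk)$ and $u\in U^+(\Bbbk)$.

(1) The reduction of $g_0$ lies in some $\overline{w}U^-B^+$, so some extremal coordinate of $g_0v_{\varpi_s}$ is a unit. Hence $t^{\varpi_s}\in\fo$.

(2) We may assume $g_0=1$. The hypothesis gives $t^{\varpi_s},t^{w_0\varpi_s}\in\fo$ for all $s$, so $t\in H(\fo)$. The orbit map $u\mapsto(u\vw v_{\varpi_s})_s$ is a closed embedding of $U^+$, so $u\in U^+(\fo)$.
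\end{proof}

\begin{lem}\label{lem:rankone}
Let $A$ be a subalgebra of a finitely generated domain $R$ over $\C$. Suppose that whenever $\Bbbk$ is algebraically closed and $\fo$ has rank one, every homomorphism $R\to\Bbbk$ that maps $A$ into $\fo$ maps $R$ into $\fo$. Then $R$ is integral over $A$.
\end{lem}

\begin{proof}
Let $V\supset A$ be a valuation ring of $K=\operatorname{Frac}R$. It has finite rank. Let $K=V_0\supsetneq\dots\supsetneq V_d=V$ be its overrings, with maximal ideals $\mathfrak{m}_j$. Suppose that $R\subset V_j$. The ring $V_{j+1}/\mathfrak{m}_j$ is a rank one valuation ring of $V_j/\mathfrak{m}_j$ and contains the image of $A$. After extending the valuation to an algebraic closure, the hypothesis gives $R\subset V_{j+1}$. By induction $R\subset V$, and this holds for every $V$.
\end{proof}

\subsection{Generalities on cluster algebras}
We write the exchange relations of a seed as $x_kx_k'=P_k$, the exchange matrix as $\ve$, and $\hat y_k=\prod_jx_j^{\ve_{kj}}$. By a \emph{unit} of a cluster algebra we mean a non-zero constant times a Laurent monomial in the frozen variables. If no row of $\ve$ is zero, these are all the invertible elements of $\sU$. Indeed, an invertible element is a monomial in every cluster, and no $P_k$ is a monomial.

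\begin{lem}\label{lem:exchange}
Let $R_k$ be the algebra generated by the units and the mutable variables $x_j$, $j\neq k$, of a cluster. If $F\in\sU$ and $x_kF\in R_k$, then $F\in x_k'R_k\subset\sA$.
\end{lem}

\begin{proof}
The element $F=x_k'\cdot(x_kF)/P_k$ is Laurent in the mutated cluster, so $(x_kF)/P_k$ is a Laurent polynomial. It lies in $R_k$ because no mutable variable divides $P_k$.
\end{proof}

The next lemma is close to results of \cite{Fra,CLLP}.

\begin{lem}\label{lem:auto}
Assume that no row of $\ve$ is zero. If an automorphism $\sigma$ of $\sU$ maps the mutable variables of one cluster onto those of another, up to units, then $\sigma(\sA)=\sA$.
\end{lem}

\begin{proof}
Let $\sigma(x_j)=z_j$ up to units. Lemma \ref{lem:exchange} gives $\sigma(x_k')\in z_k'\sU$ and $\sigma^{-1}(z_k')\in x_k'\sU$. Hence $\sigma(x_k')=z_k'$ up to a unit, and the hypothesis passes to the mutated clusters.
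\end{proof}

\begin{lem}\label{lem:glue}
Let a seed $\mathbf{i}$ be obtained from a seed $\tilde{\mathbf{i}}$ by identifying pairs of frozen variables and adding the corresponding columns of $\ve$. Each cluster variable of $\tilde{\mathbf{i}}$ specializes to the corresponding cluster variable of $\mathbf{i}$ times a monomial, with non-negative exponents, in the identified variables.
\end{lem}

\begin{proof}
In the separation formula \cite[Theorem 3.7]{FZ07}, the two numerators agree after specialization. The denominators are tropical evaluations of the same $F$-polynomial, whose coefficients are positive \cite{GHKK}. So the exponent in question has the form $\min(e'+e'')-\min e'-\min e''$, the minima being taken over the monomials of this polynomial. It is non-negative.
\end{proof}

\section{Cutting at intermediate flags}\label{sec:local}

\subsection{The cluster structure}\label{sub:facts}
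Let $X=\mathcal{A}^\times_{G,\Sigma}$ be the part of the moduli space on which the pair of flags of each boundary interval is generic. We write $\sA,\sU$ for $\sA_{\fg,\Sigma},\sU_{\fg,\Sigma}$. The first three of the following facts are from \cite{GS19}; see also \cite[Sections 4.2--4.4]{IOS}.

\begin{enumerate}
\item[(F1)] A generic pair $(\fA_0,\fA_N)$ and a reduced word $(s_1,\dots,s_N)$ of $w_0$ determine a chain of decorated flags $\fA_0,\fA_1,\dots,\fA_N$. For the pair $([U^+],h[U^-])$ we have $\fA_k=\overline{w}_kh_k[U^+]$. Here $w_k=r_{s_1}\cdots r_{s_k}$, and the coordinates of $h_k\in H$ are Laurent monomials in those of $h$, up to sign. The vector $v_s(\fA_k)$ has weight $[w_k\varpi_s]_+$ in $\fA_0$ and $[-w_k\varpi_s]_+^*$ in $\fA_N$. It equals $v_s(\fA_{k-1})$ unless $s_k=s$.

\item[(F2)] Choose a base of a triangle and a reduced word on it, and let $\fQ$ be the flag at the apex. The functions $\Delta_s(\fA_k,\fQ)$ and $\Delta_s(\fA_0,\fA_N)$ are regular in the three flags. They form a seed, which is an amalgamation of elementary seeds, one for each letter. Other choices of base and word are reached by mutations at interior vertices. For a quadrilateral with words on two opposite sides, every shuffle of the words gives a seed amalgamated from the same elementary seeds. Exchanging two adjacent letters of opposite sides either preserves this seed or mutates it at the vertex between them.

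\item[(F3)] Amalgamating the seeds of the triangles of a triangulation without self-folded triangles gives a seed of $\sA$. The frozen variables are the $\Delta_s$ of the boundary intervals. All cluster variables are homogeneous in each decorated flag.

\item[(F4)] If $\Sigma$ has no punctures, then $\sU=\cO(X)$ and $\ve$ has full rank \cite[Theorem 4.3, Lemma 4.4]{IOS}.

\item[(F5)] Consider a band joining two sides that carry generic pairs. Every matrix coefficient of the Wilson line along the band is a polynomial in the cluster variables of the band and the inverses of the $\Delta_s$ on these two sides. This holds for the generalized minors by \cite[Proposition 4.12]{IOS}, and they generate $\cO(G)$ for every $G$ by \cite[Theorem A]{DD}. (For a band that degenerates to a triangle, one can also use that $\cO(U^+)$ is generated by cluster variables \cite{GY}.)
\end{enumerate}

For at least two marked points, Theorem \ref{thm1} follows from (F5) and \cite[Corollary 4.8]{IOS}. \emph{In the rest of this section and in Section \ref{sec:integral}, $\Sigma$ has no punctures and one marked point $m$.} It then has positive genus and one boundary interval $E$.

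Let $\pi=\pi_1(\Sigma,m)$ and let $\partial\in\pi$ be the boundary loop, which is a product of commutators. Since $\pi$ is free, we may identify twisted local systems with homomorphisms $\rho\colon\pi\to G$. Decorated flags are then defined up to the central element $\vw^2$. This changes homogeneous functions only by signs, which we ignore. Normalizing the pair on $E$ gives
\[
X=\{\rho\colon\pi\to G\mid M:=\rho(\partial)\in\vw B^+\}.
\]
We write $M=h\vw u$ with $h\in H$ and $u\in U^+$. The frozen variables are the $h^{-\varpi_s}$. In the universal cover, the lift $\gamma\tilde m$ of $m$ carries the flag $\rho(\gamma)[U^+]$. The interval $E$ carries the chains from $\fA_0=[U^+]$ to $\fA_N=M\fA_0$. Rescaling the decoration amounts to conjugating $\rho$ by an element of $H$.

\subsection{Subdividing the boundary}
Fix a reduced word of $w_0$ and an integer $0\leq l\leq N$. Let $\Sigma'$ be $\Sigma$ with a second marked point $m'$, to which we attach the flag $\fA_l$. It divides $E$ into an interval $E_1$, carrying the first $l$ letters, and an interval $E_2$, carrying the others. A triangulation of $\Sigma'$ is \emph{admissible} if $E_1$ and $E_2$ lie in different triangles $T_1$ and $T_2$. We call the other triangles \emph{inner}.

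To an inner triangle we attach a seed as in (F2). To $T_i$ we attach the amalgamation of the elementary seeds of the letters on $E_i$. If there are no such letters, $T_i$ merely identifies the variables on its other two sides.

\begin{prop}\label{prop:seed}
For every admissible triangulation, the amalgamation of these seeds is a seed of $\sA$.
\end{prop}

\begin{proof}
We use induction on the number of corners of inner triangles at $m'$. Note that $T_1$ and $T_2$ cannot share two sides, since $\Sigma$ is not an annulus.

If the number is zero, every arc with an end at $m'$ separates $T_1$ from $T_2$. So there is only one such arc, and $T_1\cup T_2$ is a triangle with base $E$ and apex $m$. The seed is then one of those in (F3).

Otherwise, let $a$ be the side of $T_1$ that meets $E_1$ at $m'$, and let $T$ be the triangle across $a$. The sides of the quadrilateral $T_1\cup T$ are distinct. Indeed, gluing adjacent sides would create a puncture, and gluing the two sides next to $E_1$ would identify $m$ with $m'$.

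Suppose that $T$ is inner. By (F2) we may take as its base the side opposite to $E_1$. The two triangulations of $T_1\cup T$ then correspond to the two extreme shuffles of the words on $E_1$ and on that base. So the flip of $a$ is a sequence of mutations at interior vertices of the quadrilateral. It moves one inner corner from $m'$ to $m$ and leaves the others in place.

Suppose that $T=T_2$. Then $E_2$ is opposite to $E_1$ in the quadrilateral, since otherwise there would be no inner corner at $m'$. The flip of $a$ is again a change of shuffle, and it does not change the inner triangles. After this flip we are in the previous case.
\end{proof}

\subsection{Local equality}
Fix a non-separating arc $\alpha$ from $m$ to $m'$. For each $w\in W$, choose a reduced word and $l$ with $w_l=w$. The ends of $\alpha$ carry the flags $\fA_0$ and $\rho(\gamma)\fA_l$, where $\gamma\in\pi$ does not depend on $w$. Put
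\[
f_w=\prod_{s\in S}\Delta_s(\fA_0,\rho(\gamma)\fA_l).
\]
Every triangulation containing $\alpha$ is admissible, because a boundary-parallel loop at $m$ or $m'$ crosses $\alpha$. Hence $f_w\in\sA$.

\begin{prop}\label{prop:local}
The functions $f_w$ have no common zero on $X$, and $\sA[f_w^{-1}]=\cO(X)[f_w^{-1}]$. In particular, $\sA$ separates the points of $X$ over any field extension of $\C$.
\end{prop}

\begin{proof}
Any flag is opposite to $wB^+$ for some $w$. Applied to $\rho(\gamma)^{-1}B^+$, this gives the first assertion.

On the open set $X_w=\{f_w\neq0\}$, let us normalize the pair on $\alpha$ instead of the pair on $E$. This identifies $X_w$ with the set of $\rho$ for which the frozen variables do not vanish and the flag at the end of $\alpha$ is $B^-$. The latter condition is closed. So $\cO(X_w)$ is generated by the inverse frozen variables and the matrix coefficients of $\rho$ in this normalization.

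Cutting along $\alpha$ gives a connected surface with two boundary components. One consists of $E_1$ and a copy $\alpha'$ of $\alpha$, the other of $E_2$ and a copy $\alpha''$. A simple loop based on $\alpha'$ can be pulled to $\alpha''$ and split into two simple arcs, as in \cite[Lemma 3.4]{IOS}. Therefore the simple arcs $c$ from $\alpha'$ to $\alpha''$ generate the fundamental groupoid based at these two sides. The loops $\hat c$ obtained by closing them up generate $\pi$.

The band around $c$ is a quadrilateral whose two other sides join the two boundary components. So it is a union of two inner triangles of an admissible triangulation. By Proposition \ref{prop:seed} and Lemma \ref{lem:glue}, its cluster variables lie in $\sA$. By (F5), the matrix coefficients of the Wilson line along $c$ lie in $\sA[f_w^{-1}]$. This Wilson line equals $\rho(\hat c)$ up to an element of $H$ whose coordinates are Laurent monomials in the $\Delta_s$ on $\alpha$. Thus $\cO(X_w)\subset\sA[f_w^{-1}]$.

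Two points that agree on $\sA$ lie in a common $X_w$, and then they agree on $\cO(X_w)$.
\end{proof}

\section{Equality of cluster and upper cluster algebras}\label{sec:integral}

\subsection{Partial rotations of the boundary}
Let $J$ be an orbit of $*$. Let $L\supset H$ be the corresponding Levi subgroup, $U_J^\pm=U^\pm\cap L$, and $U^J$ the unipotent radical of $LB^+$. Write $u=u_Ju^J$ with $u_J\in U_J^+$ and $u^J\in U^J$, and put
\[
M_J=h\vw u_J,\qquad c_J=(h\vw)^{-1}\overline{w}_J,\qquad m_J=M_Jc_J,\qquad q_J=M_J^2 .
\]
Then $m_J\in U_J^-\overline{w}_J$ and $q_J\in L$. Define
\[
\sigma_J(\rho)=m_J^{-1}\rho\,m_J,\qquad \tau_J(\rho)=q_J^{-1}\rho\,q_J .
\]
Since $L$ normalizes $U^J$ and $M=M_Ju^J$, conjugating $M$ by an element of $L$ conjugates the two factors separately. The element $c_J$ normalizes $U_J^+$. Thus $\sigma_J$ maps $X$ to $X$, and replaces $M_J$ by $c_J^{-1}M_Jc_J$ and $h$ by $w_J(h)$. Geometrically, $\sigma_J$ keeps the local system and replaces the flag $[U^+]$ by $m_J[U^+]=\overline{w}_J[U^+]$. It is an instance of the braid group action of \cite{GS19}.

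The map $\tau_J$ preserves $M_J$. So it is an automorphism of $X$, with $\tau_J^n(\rho)=q_J^{-n}\rho\,q_J^n$ for all $n\in\Z$. The formulas above show that $\sigma_J^2$ is $\tau_J$ followed by conjugation by an element of $H$ that depends only on $h$. Both $\sigma_J^2$ and $\tau_J$ preserve $h$, so this conjugation is invertible. Hence $\sigma_J$ is an automorphism too.

\begin{lem}\label{lem:rotation}
The automorphisms $\sigma_J$ and $\tau_J$ preserve $\sA$.
\end{lem}

\begin{proof}
Choose a reduced word with $w_l=w_J$. Triangulate $\Sigma$ using $m'$ as the only marked point, and add the arc from $m$ to the apex of the boundary triangle. This is an admissible triangulation of $\Sigma'$, so it gives a cluster. Along the boundary triangle we find the flags
\begin{equation}\label{eq:chain}
\fA_l,\ \dots,\ \fA_{N-1},\ \fA_N=M\fA_0,\ M\fA_1,\ \dots,\ M\fA_l .
\end{equation}
Their relative positions are given by the word $(s_{l+1},\dots,s_N,s_1,\dots,s_l)$, which is a reduced word of $w_J^{-1}w_0w_J=w_0$.

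Now take the cluster of (F3) for this word and the same triangulation, and pull it back by $\sigma_J$. We get the same functions of the same flags, but with other decorations. The decorations differ by morphisms $X\to H$, whose coordinates are units by (F4). By homogeneity the two clusters agree up to units, and Lemma \ref{lem:auto} applies to $\sigma_J$. The statement for $\tau_J$ follows, again by homogeneity.
\end{proof}

\begin{lem}\label{lem:potential}
If $s\neq s^*$, then $\chi_s(u)\in\sA$.
\end{lem}

\begin{proof}
Since $s\neq s^*$, some reduced word of $w_0$ begins and ends with $s$. Take $l=1$ and the triangulation in the previous proof, and let $\fQ$ be the flag at the apex. The last three flags in \eqref{eq:chain} give three variables $x_-,x,x_+$ of the form $\Delta_s(\,\cdot\,,\fQ)$, and $x$ is mutable and different from $x_\pm$. Put $v=v_{\varpi_s}$. Up to units, the vectors $v_s$ of these flags are
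\[
Mu^{-1}\overline{r}_sv,\qquad Mv,\qquad M\overline{r}_sv .
\]
Since $u^{-1}\overline{r}_sv=\overline{r}_sv-\chi_s(u)v$, the product $\chi_s(u)x$ is a linear combination of $x_-$ and $x_+$ with units as coefficients. Apply Lemma \ref{lem:exchange}.
\end{proof}

\subsection{Bounded points}
Let $\Bbbk$ be algebraically closed, and let $\fo\supset\C$ be the valuation ring of a non-archimedean absolute value on $\Bbbk$. Call $\rho\in X(\Bbbk)$ \emph{bounded} if every element of $\sA$ takes a value in $\fo$ at $\rho$. At such a point $h\in H(\fo)$. By Lemma \ref{lem:rotation}, the maps $\sigma_J^{\pm1}$ and $\tau_J^{\pm1}$ preserve boundedness.

\begin{prop}\label{prop:elliptic}
At a bounded point, the eigenvalues of $q_J$ in any representation of $G$ have absolute value $1$.
\end{prop}

\begin{proof}
Let $C\subset L$ be the Zariski closure of the group generated by $q=q_J$. Write $C=D\times C_u$ with $D$ diagonalizable and $C_u$ unipotent, and let $d\in D$ be the semisimple part of $q$. Let $\Lambda$ be the group of characters $\psi$ of $D$ with $|\psi(d)|=1$, and let $D_0\subset D$ be their common kernel. The character group of $D_0$ embeds in $\mathbb{R}$, so $D_0$ is a torus. We must show that it is trivial.

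The group $C$ commutes with $M_J$, so $z^{-1}\rho z\in X(\Bbbk)$ for all $z\in C$. Let $F\in\sA$, and decompose the function $z\mapsto F(z^{-1}\rho z)$ on $C$ according to the characters of $D$. We get
\[
F(\tau_J^n\rho)=\sum_\psi p_\psi(n)\,\psi(d)^n\qquad(n\in\Z),
\]
where the $p_\psi$ are polynomials and the $\psi(d)$ are distinct. This sequence is bounded. If $p_\psi\neq0$, a suitable $\Bbbk$-linear combination of its shifts equals $\psi(d)^n$. The latter is then bounded on $\Z$, so $\psi\in\Lambda$. It follows that $F(z^{-1}\rho z)=F(\rho)$ for $z\in D_0$. By Proposition \ref{prop:local}, $D_0$ centralizes $\rho(\pi)$.

The centralizer $Z$ of $D_0$ in $G$ is connected and reductive, and it contains $\rho(\pi)$, $M_J$ and $C$. Let $\psi$ be a character of $Z$. It is trivial on $M$, which is a product of commutators in $Z$. It is also trivial on the unipotent element $M_J^{-1}M$. So $\psi(d)=\psi(q)=\psi(M_J)^2=1$. Thus $\psi|_D\in\Lambda$, and $\psi$ is trivial on $D_0$. A central torus of a reductive group on which all characters are trivial is itself trivial.
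\end{proof}

\begin{lem}\label{lem:mJ}
At a bounded point, $m_J\in G(\fo)$.
\end{lem}

\begin{proof}
It suffices to show that $u_J\in U_J^+(\fo)$. If $J$ is of type $A_1\times A_1$, this is Lemma \ref{lem:potential}.

Otherwise $J$ is of type $A_1$ or $A_2$. Let $x_\theta,y_\theta$ be the root subgroups of its highest root and of the negative of that root. We can write $u_J=x_\theta(a)u_1$ with $a\in\Bbbk$ and $u_1\in U_J^+(\fo)$, using Lemma \ref{lem:potential} in type $A_2$. Then
\[
q_J=t\,y_\theta(\epsilon a)\,u_1^-\,x_\theta(a)\,u_1
\]
with $t\in H(\fo)$, $\epsilon\in\fo^\times$ and $u_1^-\in U_J^-(\fo)$. For $s\in J$, consider the $L$-module of dimension $|J|+1$ generated by $v_{\varpi_s}$. The trace of $q_J$ on it is a quadratic polynomial in $a$, with coefficients in $\fo$ and leading coefficient in $\fo^\times$. This trace lies in $\fo$ by Proposition \ref{prop:elliptic}. Hence $a\in\fo$.
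\end{proof}

\begin{prop}\label{prop:bounded}
At a bounded point, $\rho(\pi)\subset G(\fo)$.
\end{prop}

\begin{proof}
Let $\gamma$ be a simple non-separating loop at $m$. It is a side of a triangle with base $E$. After replacing $\gamma$ by its inverse if necessary, the apex of this triangle carries the flag $\fQ=\rho(\gamma)[U^+]$. As the reduced word on $E$ varies, the cluster variables $\Delta_s(\fA_k,\fQ)$ run through the extremal coordinates of all the vectors $v_s(\fQ)$, up to units. By Lemma \ref{lem:int}(1),
\begin{equation}\label{eq:visible}
\rho(\gamma)v_{\varpi_s}\ \text{is integral for every $s$ and every bounded $\rho$.}
\end{equation}

Write $w_0=w_{J_1}\cdots w_{J_n}$ with additive lengths, and apply $\sigma_{J_1},\dots,\sigma_{J_n}$ in turn. By Lemma \ref{lem:mJ}, the result is a bounded point $g^{-1}\rho g$ with $g\in G(\fo)$. For $w\in W^*$, there is a minimal gallery from $wB^+$ to $MwB^+$ through $B^-=MB^+$, as in \eqref{eq:chain}. So in the original normalization, the flag after $i$ steps is $w_{J_1}\cdots w_{J_i}B^+$. In particular $g\in\vw B^+(\fo)$.

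Applying \eqref{eq:visible} to $g^{-1}\rho g$, we see that $\rho(\gamma)\vw v_{\varpi_s}$ is integral as well. Hence $\rho(\gamma)\in G(\fo)$ by Lemma \ref{lem:int}(2). The loops $\gamma$ generate $\pi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
The ring $\cO(X)$ is generated by the matrix coefficients of $\rho$. By Proposition \ref{prop:bounded} and Lemma \ref{lem:rankone}, it is integral over $\sA$. Every maximal ideal of $\sA$ therefore comes from a point of $X$. By Proposition \ref{prop:local}, the $f_w$ generate the unit ideal of $\sA$, and
\[
\sA=\bigcap_{w\in W}\sA[f_w^{-1}]\supset\cO(X)=\sU.\qquad\qed
\]

\section{Surfaces with punctures}\label{sec:punct}
From now on, $\Sigma$ has $n\geq1$ punctures and at least two marked points on its boundary. Fix a boundary interval $E$ and normalize its pair to $([U^+],h[U^-])$. Simple paths from $E$ to the punctures $p$ then give morphisms $\fA_p\colon X\to G/U^+$. The weights at the punctures define a grading $\cO(X)=\bigoplus_\lambda\cO(X)_\lambda$, where $\lambda=(\lambda_p)_p$. We need two more results of \cite{GS19}.

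\begin{enumerate}
\item[(F6)] If $\fA_p=g[U^+]$, the monodromy at $p$ is $gu_pg^{-1}$ with $u_p\in U^+$. The function $\mathcal{W}_{p,s}=\chi_s(u_p)$ has weight $-\alpha_s$ at $p$. For $F$ of weight $\lambda$, put
\[
r_{p,s}(F)=\mathcal{W}_{p,s}^{\langle\alpha_s^\vee,\lambda_p\rangle}F .
\]
This defines an action of $W^n$ by cluster automorphisms, which preserves $\sA$ and $\sU$.

\item[(F7)] For $w\in W^*$, the braid group of the boundary component of $E$ provides an automorphism of $X$ that preserves $\sA$. It keeps the local system and the flags at the punctures. It moves each flag on this component to the position $w$ of the chain that leads to the next flag.
\end{enumerate}

\subsection{Generators of the upper cluster algebra}
Let $R_0\subset\cO(X)$ be generated by the matrix coefficients of the Wilson lines between boundary intervals. It contains the units, and also the coordinates of the monodromies and of the boundary flags in our normalization. Let $R$ be generated by $R_0$ and all coordinates of the vectors $v_s(\fA_p)$.

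The fundamental group of the punctured surface has a free basis containing a loop around each puncture. So $X=\widehat X/G$, where $G$ acts freely on the open subset
\begin{equation}\label{eq:atlas}
\widehat X\subset(G\times_{U^+}U^+)^n\times G^d\times(G/U^+)^b
\end{equation}
on which the frozen variables do not vanish. Here $U^+$ acts on itself by conjugation, $d$ counts the other free generators, and $b$ counts the boundary marked points.

\begin{lem}\label{lem:cut}
We have $R_0\subset\sA\subset\sU\subset\cO(X)$. The cluster variables of the triangle with base $E$ and apex $p$ lie in $\sA$.
\end{lem}

\begin{proof}
Let $\alpha$ be a system of disjoint arcs, one from each puncture to a boundary marked point. Cutting along it gives a connected unpunctured surface $\Sigma_\alpha$. Triangulate $\Sigma_\alpha$ so that a diagonal ends at each former puncture, by flipping any diagonal that cuts one off. This glues to a triangulation of $\Sigma$ without self-folded triangles. After freezing the variables on $\alpha$, its seed is obtained from that of $\Sigma_\alpha$ as in Lemma \ref{lem:glue}. Hence all cluster variables of $\Sigma_\alpha$ specialize to elements of $\sA$.

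Given the triangle of the statement, or the band of a simple arc between two different boundary intervals, we can choose $\alpha$ disjoint from its interior. This proves the last assertion. With (F5), it also shows that the matrix coefficients of simple Wilson lines lie in $\sA$. These and the units generate $R_0$, by the argument of \cite[Lemma 3.4]{IOS}.

Let $X_\alpha\subset X$ be the open set where the pairs on $\alpha$ are generic, and let $Y=\mathcal{A}^\times_{G,\Sigma_\alpha}$. Then $X_\alpha$ is the subvariety of $Y$ where the $\Delta_s$ on the two copies of each arc agree. Each cut splits a boundary marked point in two. Rescaling one of the two decorations for each cut in turn, by monomials in the frozen variables, gives a retraction $\phi\colon Y\to X_\alpha$. By Lemma \ref{lem:glue} and homogeneity, every cluster of $\Sigma_\alpha$ is the pull-back of a cluster of $\Sigma$, up to units. So if $F\in\sU$, then $\phi^*F\in\sU_{\fg,\Sigma_\alpha}=\cO(Y)$ by (F4). Hence $F$ is regular on $X_\alpha$.

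Finally, take two such systems $\alpha^1,\alpha^2$, where all arcs of $\alpha^i$ end at the marked point $m_i$ and $m_1\neq m_2$. In \eqref{eq:atlas}, fix all coordinates except the flags at $m_1$ and $m_2$. Lying outside $X_{\alpha^i}$ is then a proper closed condition on the flag at $m_i$ alone. So the complement of $X_{\alpha^1}\cup X_{\alpha^2}$ has codimension at least two in the smooth variety $X$, and $F\in\cO(X)$.
\end{proof}

\begin{thm}\label{thm:gen}
We have $\cO(X)_0=R_0$. The algebra $R$ is integral over $R\cap\sA$, and $\sU$ is generated by the $W^n$-translates of $R$. A homogeneous element of $\cO(X)$ lies in $\sU$ if and only if all its $W^n$-translates lie in $\cO(X)$.
\end{thm}

\begin{proof}
By the exponential map, $G\times_{U^+}U^+\cong G\times_{U^+}\operatorname{Lie}U^+$. Its functions of weight $\mu$ are the sections of a line bundle on $T^*(G/B^+)$. For dominant $\mu$, Broer's theorem \cite[Proposition 2.6]{Bro} states that they are generated over $\cO(\fg)$ by the subspace $V(\mu)^*$ of functions on $G/U^+$. The frozen variables have weight zero at the punctures. So \eqref{eq:atlas} gives $\cO(X)_0=R_0$, and $\cO(X)_\lambda\subset R$ whenever all $\lambda_p$ are dominant.

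The extremal coordinates of $v_s(\fA_p)$ are, up to units, cluster variables of the triangle with base $E$ and apex $p$. So they lie in $\sA$. By Lemma \ref{lem:int}(1), the other coordinates are integral over them. Thus $R$ is integral over $R\cap\sA$. As $\sU$ is normal, $R\subset\sU$.

Let $F$ be homogeneous, and suppose that all its translates are regular. One of them has dominant weight, so it lies in $R$, and $F\in\sU$ by (F6). Conversely, $\sU$ is a graded $W^n$-stable subalgebra of $\cO(X)$, so it is spanned by such elements $F$.
\end{proof}

The algebra $R$ is finitely generated and $W^n$ preserves $\sA$. So $\sU$ is finitely generated and integral over $\sA$. Since $\sU$ is normal and has the same fraction field as $\sA$, this proves Theorem \ref{thm2}(1). We also see that $\sA=\sU$ if and only if all coordinates of the $v_s(\fA_p)$ lie in $\sA$.

\subsection{Proof of Theorem \ref{thm2}(2)}
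Fix $p$ and $s$, and let $V'\subset V(\varpi_s)^*$ be the space of $f$ with $f(v_s(\fA_p))\in\sA$. It contains the extremal weight vectors. We must show that $V'=V(\varpi_s)^*$. This is clear if $\varpi_s$ is minuscule, and in particular in type $A$.

\smallskip
\emph{Step 1. It suffices to find weight vectors $f\in V'$ whose translates $\overline{w}f$, $w\in W^*$, span $V(\varpi_s)^*$.}
The flag that follows $B^-$ on the boundary has the form $y_0B^+$ with $y_0\in U^-$. The automorphism (F7) replaces the pair $(B^+,B^-)$ by $(wB^+,y_0wB^-)$. This equals $y\overline{w}(B^+,B^-)$, where $y$ is the factor of $y_0$ in $U^-\cap wU^+w^{-1}$. So the normalization changes by $y\overline{w}t$ with $t\in H$. The coordinates of $y$ and $t^{\pm1}$ lie in $\cO(X)_0\subset\sA$.

For a weight vector $f\in V'$, it follows that $(y\overline{w}f)(v_s(\fA_p))\in\sA$. Now $y\overline{w}f$ is $\overline{w}f$ plus an $\sA$-linear combination of vectors of lower weight. The claim follows by induction on the weight.

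\smallskip
\emph{Step 2. A supply of weight vectors.}
In the triangle with vertices $\fA_p,[U^+],[U^-]$, take the side $(\fA_p,[U^+])$ as the base. Let $\nu\in W\varpi_t$ satisfy $[\nu]_+=\varpi_s$. By (F1) and (F2), there is a cluster variable of weights $\varpi_s$, $[-\nu]_+^*$ and $\varpi_t^*$ in the three flags. It gives a non-zero vector
\[
f_\nu\in V'\quad\text{of weight}\quad[-\nu]_+^*-\varpi_t .
\]
This vector is fixed by the simple root subgroups of $U^+$ with index $i\neq t$, since they fix $[U^+]$ and $v_{t^*}([U^-])$.

\smallskip
\emph{Step 3. The three series.}
Let $r$ be the rank. We use the standard coordinates $\epsilon_i$, put $\varpi_0=0$, and identify $V(\varpi_s)$ with its dual. Let $e_{\pm i}$, together with $e_0$ in type $B$, be a weight basis of the vector representation. In $\bigwedge^s$, a weight space has a basis indexed by the set $P$ of indices $i$ for which both $e_i$ and $e_{-i}$ occur.

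In type $C_r$, take $\nu=\varpi_s-\varpi_a$ with $1\leq a\leq s/2$, so that $t=s-a$. The weights of the $f_\nu$ are conjugate to $\varpi_{s-2a}$, and these are all the non-extremal dominant weights. The weight space of $\varpi_{s-2a}$ is the permutation module on the $a$-subsets $P$ of a set of size $k=r-s+2a$, modulo that on the $(a-1)$-subsets. This is the irreducible $\mathfrak{S}_k$-module of shape $(k-a,a)$. Hence the translates span.

In type $B_r$, we may assume $s<r$, so that $V(\varpi_s)=\bigwedge^s\C^{2r+1}$. Take $\nu=\varpi_s-\varpi_a-\varpi_r$ with $0\leq a<s$. It is a weight of the spin representation, and $f_\nu$ has weight $\varpi_a$. On this weight space, the sign changes act on the basis vectors by distinct characters, and the permutations act transitively. Hence the translates span.

In type $D_r$, we may assume $s\leq r-2$, so that $V(\varpi_s)=\bigwedge^s\C^{2r}$. The group $W^*$ contains the stabilizer of $\{\pm\epsilon_r\}$. Under it, each non-extremal weight is conjugate to $\varpi_a$ with $s-a$ even, or to both of $\varpi_a\pm\epsilon_r$ with $s-a$ odd, for some $0\leq a<s$. The half-spin weight $\nu=\varpi_s-\varpi_a-\varpi_r$ gives a vector $f_\nu$ of such a weight. Since $s\leq r-2$, the set $P$ contains fewer than half of the available indices. So the even sign changes of these indices act on the basis vectors by distinct characters. If $s-a$ is odd, the permutations of $a+1,\dots,r-1$ act transitively on the basis. If $s-a$ is even, $f_\nu$ is invariant under the subgroup $SL_{r-a}$ with nodes $i>a$, $i\neq t$. The Weyl group of this subgroup permutes the basis transitively up to sign, so all coefficients of $f_\nu$ are non-zero. In both cases the translates span. \qed

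\section{The case of \texorpdfstring{$G_2$}{G2}}\label{sec:G2}
Let $\tilde G=Spin_8$, with central node $2$ and outer nodes $1,3,4$. The group $\mathfrak{S}_3$ acts on it by diagram automorphisms. The fixed subgroup is $G=G_2$, whose short node we call $1$. In both groups $w_0=-1$ and $\vw^2=1$, so twisted local systems are ordinary ones. We mark the objects attached to $\tilde G$ with a tilde. There is a natural morphism $X\to\tilde X$, whose image is fixed by $\mathfrak{S}_3$. Let $\res\colon\cO(\tilde X)\to\cO(X)$ be the pull-back.

\subsection{Folding}
Folding need not commute with an arbitrary sequence of mutations. We deduce from Theorem \ref{thm:gen} that here it does.

\begin{lem}\label{lem:res}
We have $\res(\tilde\sU)=\sU$.
\end{lem}

\begin{proof}
The functions $\tilde{\mathcal{W}}_{p,i}$ with $i=1,3,4$ restrict to $\mathcal{W}_{p,1}$, and $\tilde{\mathcal{W}}_{p,2}$ restricts to $\mathcal{W}_{p,2}$. So $\res$ intertwines $r_{p,1}r_{p,3}r_{p,4}$ with $r_{p,1}$, and $r_{p,2}$ with $r_{p,2}$. Thus $\res(\tilde\sU)$ is a graded $W^n$-stable subalgebra of $\cO(X)$. It contains $\res(\tilde R)=R$. The assertion follows from Theorem \ref{thm:gen}.
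\end{proof}

Fix a triangulation and the bases of its triangles. Use the word $(1,2)^3$ for $G$ and the word $(1,3,4,2)^3$ for $\tilde G$. The resulting seed of $\tilde\sA$ is \emph{symmetric}: the group $\mathfrak{S}_3$ permutes its variables, with orbits of size $1$ or $3$, and preserves its exchange matrix $\tilde\ve$. By (F1), its variables restrict to those of the seed of $\sA$, one for each orbit.

Two vertices of an orbit $I$ are exchanged by a transposition, so there is no arrow between them. Hence the mutations at the vertices of $I$ commute, and their product $\mu_I$ gives another symmetric seed. The variables of all seeds obtained in this way have non-zero restrictions, since they are subtraction-free in the initial ones.

Every mutable vertex of the initial seed of $\sA$ is joined to an interior vertex of a triangle. A zero row stays zero under mutation, so no seed of $\sA$ has a zero row.

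\begin{prop}\label{prop:fold}
Every cluster of $\sA$ is, up to units, the restriction of a symmetric cluster of $\tilde\sA$.
\end{prop}

\begin{proof}
Suppose that the restrictions $\bar x_K$ of the variables of a symmetric seed $\tilde{\mathbf{i}}$ form a cluster $(x_K)$ of $\sA$, up to units. Let $I$ be a mutable orbit, let $i\in I$, and put $z=\res(\tilde x_i')$. We must show that $z=x_I'$ up to a unit. For a mutable orbit $K$, let $\bar y_K$ be the restriction of $\hat y_k$, $k\in K$.

We have $z\in\sU$ by Lemma \ref{lem:res}, and $\bar x_Iz=\res(\tilde P_i)$. By Lemma \ref{lem:exchange}, $z=x_I'Q$, where $Q$ is a polynomial in the units and the $\bar x_K$, $K\neq I$. By Lemma \ref{lem:res} again, $x_I'$ is a Laurent polynomial in the restriction of $\mu_I\tilde{\mathbf{i}}$. Hence $Q$ is a monomial. Since $\res(\tilde P_i)=P_IQ$ up to a unit, we obtain two facts. First, $\bar y_I$ is not constant, because $P_I$ is not a monomial. Second, a mutable variable $\bar x_J$ divides $Q$ exactly when the numbers $\tilde\ve_{ij}$, $j\in J$, take both signs. It remains to exclude this.

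Suppose that it happens. Then $|I|=|J|=3$, and the condition is symmetric in $I$ and $J$. The monomial $x_I'=z/Q$ contains a negative power of $\bar x_J$. It is also a Laurent polynomial in the restriction of $\mu_J\mu_I\tilde{\mathbf{i}}$. Therefore the exchange binomial of $\mu_I\tilde{\mathbf{i}}$ at $j\in J$ restricts to a monomial. In other words, the element $\hat y_j'$ of that seed restricts to $1$.

Comparing the exponents of $z$ gives $\sum_{i\in I}\tilde\ve_{ji}=0$. By symmetry these three numbers are $2c,-c,-c$ for some integer $c\neq0$. The mutation rule for the $\hat y$-variables now gives
\[
1=\res(\hat y_j')=\bar y_J\,\bar y_I^{\,2|c|}.
\]
Exchanging $I$ and $J$ gives $\bar y_I\,\bar y_J^{\,2|c|}=1$. Hence $\bar y_I^{\,4c^2-1}=1$, and $\bar y_I$ is constant. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
Fix a puncture $p$. The weights of the seven-dimensional module $V(\varpi_1)$ are the six short roots and zero. Let $\varphi$ be the coordinate of weight zero of $v_1(\fA_p)$. By Theorem \ref{thm:gen}, $\varphi\in\sU$. We show that $\varphi\notin\sA$.

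Let $\vartheta\in\mathfrak{S}_3$ exchange the nodes $3$ and $4$. Every orbit of vertices contains a vertex fixed by $\vartheta$. So by Proposition \ref{prop:fold}, $\sA$ is spanned by the restrictions of $\vartheta$-invariant functions $\tilde F\in\cO(\tilde X)$ that are homogeneous in every flag.

Consider the trivial local system. Put the flags $[U^+]$ and $[U^-]$ alternately along each boundary component, starting with $[U^+]$ on $E$. This is possible because the numbers of marked points are even. Put $[U^+]$ at the punctures other than $p$, and let the flag at $p$ vary. We obtain compatible morphisms
\[
\iota\colon G/U^+\to X,\qquad\tilde\iota\colon\tilde G/\tilde U^+\to\tilde X,
\]
and $\tilde\iota$ commutes with $\vartheta$.

Let $\tilde F$ be as above, of weight $\lambda$ at $p$, and suppose that $\tilde\iota^*\tilde F\neq0$. Then $\lambda$ is dominant and $\tilde\iota^*\tilde F\in\tilde V(\lambda)^*$. The left action of $\tilde H$ only rescales the flags that we have fixed. So $\tilde\iota^*\tilde F$ is a weight vector, of weight $\mu$ say. Both $\lambda$ and $\mu$ are fixed by $\vartheta$.

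Suppose that $\lambda$ restricts to the weight $\varpi_1$ of $G$. Then $\lambda$ is one of $\tilde\varpi_1,\tilde\varpi_3,\tilde\varpi_4$, and hence $\lambda=\tilde\varpi_1$. The weights of this module are $\pm\epsilon_1,\dots,\pm\epsilon_4$, and $\vartheta$ exchanges $\pm\epsilon_4$. Thus $\mu$ is one of $\pm\epsilon_1,\pm\epsilon_2,\pm\epsilon_3$, which restrict to the short roots of $G$.

We conclude that for every $F\in\sA$, the component of $\iota^*F$ in $V(\varpi_1)^*\subset\cO(G/U^+)$ has no term of weight zero. But $\iota^*\varphi$ is a non-zero vector of weight zero in $V(\varpi_1)^*$. Hence $\varphi\notin\sA$. \qed

\end{document}
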